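\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\newtheorem{remarks}[claim]{Remarks}
\newtheorem{proposition}[claim]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Locally deformed leaky wires and planes:\\ a Weyl law for resonances}
\author{Claude}
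\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We consider the Laplacian in $L^2(\R^d)$, $d=2,3$, with an attractive $\delta$ interaction on a locally deformed hyperplane, to which bounded components and finitely many points may be added. We show that a nontrivial deformation produces infinitely many resonances at every coupling strength, and that they are poles of the scattering matrix of the guided waves. For $d=2$ the number of those with momentum of modulus at most $r$ is $2Lr/\pi+o(r)$, where $L$ is the diameter of the projection of the perturbation on the line. For $d=3$ it lies between two positive multiples of $r^2$, and we find its asymptotics for surfaces of revolution. No smallness or genericity is assumed.}
\end{quote}


\section{Introduction}

We study resonances of a quantum particle in $\R^d$, $d=2,3$, attracted to a hyperplane which has been modified in a bounded region. The Hamiltonian has the formal expression
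\begin{equation} \label{formal}
-\Delta-\alpha\delta(x-\Gamma)+\sum_{j=1}^n\tilde\beta_j\,\delta(x-y^{(j)})\,,
\end{equation}
where $\alpha>0$, $n\ge0$, and $\Gamma$ coincides with $\Sigma:=\R^{d-1}\times\{0\}$ outside a ball. Inside the ball $\Gamma$ may be bent, folded or branched, and it may have further components.

For $d=2$ one may think of a leaky quantum wire with bumps, loops and side arms, surrounded by quantum dots, and for $d=3$ of a surface with defects. At energies in $(-\frac14\alpha^2,0)$ the particle cannot escape from $\Gamma$. It travels along it as a guided wave and is scattered by the defect. The resonances we have in mind are the poles of the resolvent continued through this interval.

Exner and Kondej \cite{EK1} analyzed the case $\Gamma=\Sigma$. They found a resonance when a single dot is far from $\Sigma$, and when the mirror symmetry of two dots is slightly broken; in both situations it comes from an embedded eigenvalue. The scattering matrix of a locally deformed line was constructed in \cite{EK2}, and numerical evidence for resonances of curved wires was given in \cite{EN}. The review \cite[Sec.~7.14]{Ex} asks for existence proofs for other leaky graphs, together with a verification that the resolvent and the scattering matrix have the same poles. The trouble is that a general deformation offers neither an embedded eigenvalue nor a small parameter.

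We answer these questions for local perturbations, and we also count the resonances. Write the energy as $k^2-\frac14\alpha^2$ and let $N(r)$ be the number of resonances with $r_0<|k|\le r$ on a fixed nonphysical sheet, $r_0$ being a large constant. For $d=2$ we prove
\begin{equation} \label{weyl-intro}
N(r)=\frac{2L}{\pi}\,r+o(r)\,,
\end{equation}
where $L$ is the diameter of the orthogonal projection of the perturbation on $\Sigma$ (Theorem~\ref{weyl2}). For $d=3$ we prove that every non-flat $C^1$ surface or Lipschitz graph of the considered type satisfies
$$ cr^2\le N(r)\le Cr^2 $$
for all large $r$ (Theorem~\ref{order3}), and that $N(r)/r^2$ has an explicit limit if $\Gamma$ is rotationally symmetric (Theorem~\ref{weyl3}).

Formula (\ref{weyl-intro}) has the form of Zworski's law for potentials on the line \cite{Zw1}, see also \cite{Fr}. For ordinary quantum graphs the place of $L$ is typically taken by the total length of the bounded edges \cite{DP}. In a leaky graph this length plays no role. The closest earlier results are due to Christiansen. She obtained asymptotics on a fixed sheet for potentials on cylinders under additional conditions on the potential \cite{Ch1}, and proved the maximal order of growth, $\limsup\ln N(r)/\ln r=d$, for potentials of a fixed sign in even dimensions \cite{Ch2}. Asymptotics in higher dimensions are known for classes of radial and of generic potentials, see \cite{Zw2,St,Cu} and references therein. Resonances of singular interactions with compact support were studied, for instance, in \cite{GS,LL}. We know of no lower bound on $N(r)$ for a deformed leaky line or plane in the literature.

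From \cite{Fr,Ch1,Ch2} we take the reduction to a determinant on the physical sheet, and from \cite{Ch2} the idea, going back to \cite{LP}, of bounding it from below at imaginary momenta by monotonicity. Such a bound needs a perturbation of one sign, whereas a deformation removes the attraction in one place and adds it in another. Our main observation is that the transition operator of the guided waves is nevertheless \emph{positive} at large imaginary momenta. The excess area of $\Gamma$ outweighs the effect of its displacement by virtue of a Hardy inequality. Related sign properties are known for curves parametrized by arc length \cite{EI} and, at the threshold, for weakly deformed planes \cite{EKL}.

In Sec.~2 we define the Hamiltonian, continue its resolvent and identify resolvent and scattering poles. The positivity is proved in Sec.~3. We apply it to wires in Sec.~4 and to surfaces in Sec.~5. Two technical proofs are postponed to the appendices.


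\section{The Hamiltonian}

\subsection{Definition of Hamiltonian}

We write $x=(x',x_d)$ and $\pr\,x:=x'$, put $a:=\frac12\alpha$, and denote by $\sigma$ the $(d\!-\!1)$-dimensional Hausdorff measure. The letters $c,C$ stand for positive constants independent of the spectral parameter. Throughout the paper we assume the following.
\begin{description}
\item[(a1)] $\Gamma$ is closed and coincides with $\Sigma$ outside a ball. Its part inside the ball is covered by finitely many hypersurfaces, each a Lipschitz graph in suitable Cartesian coordinates.
\item[(a2)] $\Gamma$ contains a set $\Gamma_0$ which coincides with $\Sigma$ outside a ball and is either (i) the graph of a Lipschitz function over $\Sigma$, or (ii) a properly embedded $C^1$ hypersurface without boundary, or (iii) if $d=2$, a simple curve made of finitely many regular $C^1$ arcs.
\end{description}
The second assumption says that the wire or surface is not interrupted.

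The form $\|\nabla u\|^2-\alpha\int_\Gamma|u|^2\D\sigma$ on $W^{1,2}(\R^d)$ is closed and bounded from below \cite{BEKS}; let $H_\Gamma$ be the associated operator. Given a finite, possibly empty set $\Pi=\{y^{(j)}\}_{j=1}^n\subset\R^d\setminus(\Gamma\cup\Sigma)$ and $\beta\in\R^n$, we obtain $H$ by adding point interactions to $H_\Gamma$ in the standard way \cite{AGHH}. That is, the functions in the domain behave near $y^{(j)}$ as $\mathrm{const}\cdot(G_{\rm s}(x-y^{(j)})+\beta_j)+o(1)$, where $G_{\rm s}(x)=-\frac1{2\pi}\ln|x|$ for $d=2$ and $G_{\rm s}(x)=(4\pi|x|)^{-1}$ for $d=3$.

Let $\nu$ be the restriction of $\alpha\sigma$ to the symmetric difference of $\Gamma$ and $\Sigma$, and put $s:=1$ on $\Gamma\setminus\Sigma$ and $s:=-1$ on $\Sigma\setminus\Gamma$. Then $H_\Gamma=H_\Sigma-s\nu$ in the form sense. The compact set
$$ \mathcal{S}:=\pr\,(\supp\nu\cup\Pi)\subset\R^{d-1} $$
will be called the \emph{shadow} of the perturbation.

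\subsection{The resolvent}

We parametrize the energy by
$$ z=k^2-a^2=-\kappa^2\,,\qquad \re\kappa>0\,. $$
The halfplane $\C_+=\{\im k>0\}$ is the physical sheet. Remove from $\C$ the origin and the real halflines $|k|\ge a$. For $d=2$ let $\MM$ be the resulting domain, and for $d=3$ the part of the Riemann surface of $\ln k$ lying over it. The nonphysical sheets of $\MM$ are
$$ \MM_m:=\e^{im\pi}\C_+\,,\qquad m=1 \;\;\text{if}\;\; d=2\,,\quad m\in\Z\setminus\{0\}\;\;\text{if}\;\; d=3\,. $$
They are reached by crossing only the energy interval $(-a^2,0)$, and one of them contains the resonances found in \cite{EK1}.

The Fourier transformation in $x'$ reduces $H_\Sigma$ to a $\delta$ interaction on the line, with the ground state $\psi(x_d):=a^{1/2}\e^{-a|x_d|}$. Put $q:=(p^2+\kappa^2)^{1/2}$ and $t:=|x_d|+|y_d|$. The Green function of this one-dimensional problem differs from the free one by
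$$ \frac{a\,\e^{-qt}}{2q(q-a)}=\frac{\psi(x_d)\psi(y_d)}{p^2-k^2}+\mathfrak{b}(q,t)\,,\qquad
\mathfrak{b}(q,t):=\frac{a}{q-a}\left(\frac{\e^{-qt}}{2q}-\frac{\e^{-at}}{q+a}\right). $$
Hence, with $\rho:=|x'-y'|$, the kernel of $R_\Sigma(k):=(H_\Sigma-z)^{-1}$ is
\begin{equation} \label{green}
G=G_0(x-y)+W(x,y)\,,\qquad W=\psi(x_d)\psi(y_d)\,G_\parallel(\rho)+B(x,y)\,.
\end{equation}
Here $B$ is the inverse Fourier transform of $\mathfrak{b}$ in $p$, and
\begin{align*}
G_0(x)&=\tfrac1{2\pi}\mathrm{K}_0(\kappa|x|)\,, & G_\parallel(\rho)&=\tfrac{i}{2k}\,\e^{ik\rho} & (d=2)\,,\\
G_0(x)&=\tfrac{1}{4\pi|x|}\,\e^{-\kappa|x|}\,, & G_\parallel(\rho)&=\tfrac i4H_0^{(1)}(k\rho) & (d=3)\,.
\end{align*}
The terms $G_0$ and $B$ depend on $\kappa$ only, and (\ref{green}) continues to all of $\MM$.

Put $\tilde\nu:=\nu+\sum_j\delta_{y^{(j)}}$ and $\mathcal{H}:=L^2(\tilde\nu)=L^2(\nu)\oplus\C^n$. We use the bilinear pairing $\langle f,g\rangle=\int fg$ and mark transposition by a superscript t. Define on $\mathcal{H}$ the symmetric matrix
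$$ M(k):=\begin{pmatrix} s-K & -P\\ -P^{\rm t} & D\end{pmatrix}, $$
where $K$ is the operator with the kernel $G$ on $L^2(\nu)$, the columns of $P$ are the functions $G(\cdot,y^{(j)})$, and
$$ D_{jl}:=(\beta_j+\xi)\delta_{jl}-(1-\delta_{jl})\,G_0(y^{(j)}-y^{(l)})-W(y^{(j)},y^{(l)})\,. $$
Here $\xi:=\frac1{2\pi}(\ln\frac\kappa2+\gamma_{\rm E})$ for $d=2$, with Euler's constant $\gamma_{\rm E}$, and $\xi:=\frac{\kappa}{4\pi}$ for $d=3$. Finally, let $\mathbf{G}(k)h:=\int G(\cdot,y)h(y)\,\D\tilde\nu(y)$. Krein's formula, applied first to $s\nu$ as in \cite{BEKS,EK2} and then to the points as in \cite{EK1}, reads
\begin{equation} \label{krein}
(H-z)^{-1}=R_\Sigma(k)+\mathbf{G}(k)\,M(k)^{-1}\,\mathbf{G}(k)^{\rm t}
\end{equation}
for $k=i\tau$ with $\tau$ large. The following properties of $M$ are proved in Appendix~A.

\begin{lemma} \label{high}
{\rm(i)} The function $M(\cdot)-(s\oplus I)$ is holomorphic on $\MM$ with values in compact operators.\\
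{\rm(ii)} As $|k|\to\infty$ in $\C_+$, uniformly in $\arg k$,
$$ \|K\|\to0\,,\qquad (1+\|P\|^2)/|\xi|\to0\,,\qquad D=\xi\,(I+o(1))\,. $$
If $d=2$, then $\|P\|$ stays bounded.\\
{\rm(iii)} If $d=2$ and $k=i\tau$, $\tau\to\infty$, then {\rm(ii)} also holds for the blocks of $\e^{-\tau x_1}M\e^{\tau x_1}$, including both off-diagonal ones.
\end{lemma}

By (ii), for large $k\in\C_+$ the Schur complement $\tilde D:=D-P^{\rm t}(s-K)^{-1}P$ equals $\xi(I+o(1))$, and
\begin{equation} \label{schur}
M^{-1}=\big((s-K)^{-1}\oplus0\big)+Y^{\rm t}\tilde D^{-1}Y\,,\qquad Y:=\big(P^{\rm t}(s-K)^{-1},\,I\big)\,.
\end{equation}
The last term tends to zero in norm, so $\|M^{-1}\|\le2$ for large $k\in\C_+$. By the analytic Fredholm theorem $M^{-1}$ is meromorphic on $\MM$. Thus (\ref{krein}), restricted on both sides to an open ball $\mathcal{B}\supset\supp\tilde\nu$, continues meromorphically to $\MM$. Its poles outside $\C_+$ are the \emph{resonances}.

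The poles of the restricted resolvent are precisely those of $M^{-1}$. Indeed, we have $(-\Delta-\alpha\delta_\Sigma-z)\mathbf{G}h=h\tilde\nu$, so $\mathbf{G}(k):\mathcal{H}\to L^2(\mathcal{B})$ is injective and its transpose has dense range. The leading Laurent coefficient of $M^{-1}$ therefore cannot be annihilated in (\ref{krein}). The multiplicity of a resonance is understood in the sense of Gohberg and Sigal \cite{GoS}, as $\frac1{2\pi i}\,\mathrm{tr}\oint M^{-1}M'\,\D k$ over a small circle around it. This quantity is additive under products, and for the identity plus a trace-class function it is the order of the zero of the determinant.

\subsection{The scattering matrix}

Let $\mathbb{S}$ be the unit sphere of $\R^{d-1}$; for $d=2$ it consists of the points $\pm1$ with the counting measure. Define $E(k):L^2(\mathbb{S})\to\mathcal{H}$ and the reflection $\JJ$ by
$$ (Eh)(x):=\psi(x_d)\int_{\mathbb{S}}\e^{-ik\omega\cdot x'}h(\omega)\,\D\omega\,,\qquad (\JJ h)(\omega):=h(-\omega)\,. $$
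With $\cc:=\frac{i}{2k}$ for $d=2$ and $\cc:=\frac{i}{4\pi}$ for $d=3$ we put
$$ T(k):=E^{\rm t}M^{-1}E\,,\qquad X(k):=\cc\,\JJ T\,,\qquad S(k):=I+X(k)\,. $$
For $0<k<a$ this $S(k)$ is the on-shell scattering matrix of the guided waves. To see it, note that the generalized eigenfunction with the incident wave $Eh$ is $Eh+\mathbf{G}M^{-1}Eh$, and that only the term with $G_\parallel$ in (\ref{green}) contributes to its behavior as $|x'|\to\infty$. For $d=2$, in particular, $1+\cc T_{+-}$ is the transmission amplitude and $\cc T_{++}$, $\cc T_{--}$ are the reflection amplitudes.

\begin{proposition} \label{equiv}
Suppose that $k\in\C_+$ and that $k^2-a^2$ is not an eigenvalue of $H$. The point $\e^{im\pi}k\in\MM_m$ is a resonance iff it is a pole of $S$, and this happens iff $k$ is a zero of
$$ F_m(k):=\det\,(I+mX(k))\,. $$
The multiplicity of the resonance is the order of this zero.
\end{proposition}
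\begin{proof}
For $d=2$, passing from $k$ to $-k$ changes $G_\parallel$ by $-\frac ik\cos k\rho$. For $d=3$ we have $H_0^{(1)}(\e^{im\pi}\zeta)=H_0^{(1)}(\zeta)-2mJ_0(\zeta)$. In both cases
$$ M(\e^{im\pi}k)=M+m\cc\,E\JJ E^{\rm t}=M\,(I+m\cc\,M^{-1}E\JJ E^{\rm t})\,, $$
with the operators on the right taken at $k$, where $M$ is invertible. Since $E$ is Hilbert--Schmidt, the last factor has a determinant, and it equals $F_m(k)$. Furthermore, $M(\e^{im\pi}k)M^{-1}E=E(I+mX)$ and $E(\e^{im\pi}k)=E\JJ^m$, which gives
$$ S(\e^{im\pi}k)=I\pm\frac1m\,\JJ^m\big[I-(I+mX)^{-1}\big]\JJ^m\,, $$
with the minus sign for $d=2$. The right-hand side has a pole exactly where $F_m$ vanishes.
\end{proof}

We denote by $N_m(r)$ the number of resonances on $\MM_m$ with $r_0<|k|\le r$, counted with multiplicity. Here $r_0$ is a sufficiently large fixed number. We shall see that $N_m(r)$ is finite, so changing $r_0$ changes it by a constant.


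\section{Positivity below the spectrum}

In this section $k=i\tau$, with $\tau$ so large that $\|K\|\le\frac12$ and $\tilde D>0$. For real $h$ we have $Eh=a^{1/2}u$, where
$$ u(x)=\varphi(x')\,\e^{-a|x_d|}\,,\qquad \varphi(x')=\int_{\mathbb{S}}\e^{\tau\omega\cdot x'}h(\omega)\,\D\omega\,. $$
The operator $T$ is real and symmetric, and (\ref{schur}) yields
\begin{equation} \label{split}
a^{-1}\langle h,Th\rangle=\mathfrak{t}[\varphi]+\langle Yu,\tilde D^{-1}Yu\rangle\ge\mathfrak{t}[\varphi]\,,\qquad
\mathfrak{t}[\varphi]:=\int u\,(s-K)^{-1}u\,\D\nu\,.
\end{equation}
We are going to bound $\mathfrak{t}[\varphi]$ from below, with constants independent of $\tau$ and $\varphi$. The only property of $\varphi$ we need is that it is a real solution of $\Delta\varphi=\tau^2\varphi$ in $\R^{d-1}$. Integration by parts then gives
\begin{equation} \label{gsr}
\int\big(|\nabla(\varphi g)|^2+\tau^2\varphi^2g^2\big)\,\D x'=\int\varphi^2|\nabla g|^2\,\D x'
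\end{equation}
for every real compactly supported Lipschitz function $g$. In particular, we have the Hardy inequality
\begin{equation} \label{hardy}
\tau^2\int\varphi^2g^2\,\D x'\le\int\varphi^2|\nabla g|^2\,\D x'\,.
\end{equation}

\subsection{A variational formula}

Let $\EE[v]:=\|\nabla v\|^2+\kappa^2\|v\|^2-\alpha\int_\Sigma v^2\,\D\sigma$ be the form of $H_\Sigma+\kappa^2$ on real functions $v\in W^{1,2}(\R^d)$.

\begin{lemma} \label{var}
We have $\displaystyle\mathfrak{t}[\varphi]=\max_v\Big\{\int s\,(u+v)^2\,\D\nu-\EE[v]\Big\}$.
\end{lemma}
\begin{proof}
Since $\int v^2\,\D\nu\le\|K\|\,\EE[v]$, the functional in the braces is concave. Put $f:=(s-K)^{-1}u$ and $V:=\int G(\cdot,y)f(y)\,\D\nu(y)$. Then $\EE(V,v)=\int fv\,\D\nu$ for all $v$, and $u+V=u+Kf=sf$ holds $\nu$-a.e. Hence $V$ is a critical point, and the value at it is $\int f(sf-Kf)\,\D\nu=\mathfrak{t}[\varphi]$.
\end{proof}

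\subsection{The trial function}

The choice $v=0$ is not sufficient, because lifting $\Gamma$ to a height $g$ costs a term linear in $|g|$. We cancel this term by moving the kink of $u$ from $\Sigma$ to $\Gamma$ inside a thin layer. For $\Lambda>0$ put
$$ \gamma:=\big(1+\sqrt{1+\Lambda^2}\,\big)^{-1},\qquad \ell:=\frac{\gamma}{4a}\,, $$
so that $\sqrt{1+t^2}\ge1+\gamma t^2$ for $|t|\le\Lambda$, and $a\ell\le\frac18$.

\begin{lemma} \label{basic}
Let $g$ be a compactly supported Lipschitz function on $\R^{d-1}$ with $|\nabla g|\le\Lambda$ and $|g|\le\ell$. Let $Z$ be a compact set such that $\Gamma_g:=\{(x',g(x')):x'\notin Z\}$ is contained in $\Gamma$. Then for all large $\tau$
\begin{equation} \label{basicineq}
\mathfrak{t}[\varphi]\ge c\int\varphi^2|\nabla g|^2\,\D x'+c\int_{\Gamma\setminus\Gamma_g}\varphi^2\,\D\sigma-C\int_Z\varphi^2\,\D x'\,.
\end{equation}
\end{lemma}
\begin{proof}
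Write $t=x_d$ and $w:=\e^{-a|t|}$. We apply Lemma~\ref{var} to $v=\varphi\eta$, where
$$ \eta(x',t):=a\big(|t|-|t-g(x')|\big)\chi(t)\,,\qquad \chi(t):=\min\{1,(2-|t|/\ell)_+\}\,. $$
Since $\kappa^2=\tau^2+a^2$, the identity (\ref{gsr}) gives
$$ \EE[v]=\int\varphi^2\big(|\nabla\eta|^2+a^2\eta^2\big)\,\D x-\alpha\int_\Sigma\varphi^2\eta^2\,\D\sigma\,. $$
Let $\Omega\subset\R^{d-1}$ be a ball containing $Z$ and $\supp g$, so large that $\Gamma=\Sigma$ over its complement. We obtain
\begin{equation} \label{trial}
\mathfrak{t}[\varphi]\ge\alpha\int_{\Gamma\cap(\Omega\times\R)}\varphi^2(w+\eta)^2\,\D\sigma-\int_\Omega\varphi^2\,\mathcal{V}\,\D x'\,,
\end{equation}
where
$$ \mathcal{V}(x'):=\alpha\big(1+2\eta(x',0)\big)+\int_\R\big(|\nabla\eta|^2+a^2\eta^2\big)\,\D t\,. $$
We have $\eta(x',0)=-a|g|$, $\,|\eta|\le a|g|\chi$ and $|\nabla_{x'}\eta|\le a|\nabla g|\chi$. The derivative $\partial_t\eta$ equals $\pm2a$ between $0$ and $g$, has modulus $a|g|/\ell$ for $\ell<|t|<2\ell$, and vanishes elsewhere. Consequently,
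\begin{align*}
\mathcal{V}&\le\alpha-4a^2|g|+\big(4a^2|g|+2a^2g^2/\ell\big)+4\ell a^2|\nabla g|^2+4\ell a^4g^2\\
&=\alpha+a\gamma|\nabla g|^2+C_1g^2\,.
\end{align*}
Note that the terms linear in $|g|$ have cancelled.

On $\Gamma_g$ we have $w+\eta=\e^{-a|g|}+a|g|\ge1$ and $\D\sigma\ge(1+\gamma|\nabla g|^2)\,\D x'$. This part of $\Gamma$ thus contributes to (\ref{trial}) at least $\int_{\Omega\setminus Z}\varphi^2(\alpha+2a\gamma|\nabla g|^2)\,\D x'$. On the bounded set $\Gamma\setminus\Gamma_g$ the function $w+\eta$ has a positive lower bound, since it is at least $\e^{-1/4}-\frac18$ for $|t|\le2\ell$ and equals $w$ otherwise. Altogether,
$$ \mathfrak{t}[\varphi]\ge\int\varphi^2\big(a\gamma|\nabla g|^2-C_1g^2\big)\,\D x'+c\int_{\Gamma\setminus\Gamma_g}\varphi^2\,\D\sigma-C\int_Z\varphi^2\,\D x'\,. $$
By (\ref{hardy}) the term with $C_1$ is absorbed once $\tau^2\ge2C_1/(a\gamma)$.
\end{proof}

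\subsection{General supports}

A second use of (\ref{hardy}) removes the negative term in (\ref{basicineq}), whatever $\Gamma$ looks like over $Z$.

\begin{proposition} \label{positive}
Let $\Gamma_0$ be of type {\rm(i)} or {\rm(ii)}. There is a finite positive measure $\mu$ of compact support, independent of $\tau$, such that $\supp\mu\supset\pr(\supp\nu)$ and
$$ \mathfrak{t}[\varphi]\ge\int\varphi^2\,\D\mu \qquad\text{for all large } \tau. $$
If $\Gamma\setminus\Sigma$ contains the graph of a continuous function over a closed ball, then $\mu\ge c\,\D x'$ on that ball.
\end{proposition}
\begin{proof}
\emph{1st step:} We find a compactly supported Lipschitz $g$, a compact $Z$ with $\Gamma_g\subset\Gamma$, an open $O\supset Z$ and an $\varepsilon>0$ such that
\begin{equation} \label{collar}
|g|+|\nabla g|\ge\varepsilon\quad\text{a.e. in}\;\; O\setminus Z\,.
\end{equation}
In case (i) we take the function whose graph is $\Gamma_0$, and $Z=O=\emptyset$.

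In case (ii) let $\mathcal{C}$ be the set of those $x'$ for which $(x',0)\in\Gamma_0$ and $\Gamma_0$ is tangent to $\Sigma$ there. It is closed and has a bounded complement. By the implicit function theorem and compactness, there is a $C^1$ function $f$ on an open set $O_0\supset\mathcal{C}$ whose graph lies in $\Gamma_0$, and such that $f$ and $\nabla f$ vanish simultaneously exactly on $\mathcal{C}$. Choose an open $O_1\supset\mathcal{C}$ with $\overline{O_1}\subset O_0$. Let $g$ be $f$ times a smooth cut-off supported in $O_0$ and equal to one on $\overline{O_1}$, and put $Z:=\R^{d-1}\setminus O_1$. If $O$ is a small neighborhood of $Z$, the closure of $O\setminus Z$ is a compact subset of $\overline{O_1}\setminus\mathcal{C}$. This gives (\ref{collar}).

Now let $\Lambda$ be a Lipschitz constant of $g$. We add $\{|g|\ge\ell\}$ to $Z$ and $\{|g|>\ell/2\}$ to $O$, and then truncate $g$ at the levels $\pm\ell$. This preserves (\ref{collar}), with a smaller $\varepsilon$, and makes Lemma~\ref{basic} applicable.

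\emph{2nd step:} Take a Lipschitz function $\theta$ with compact support in $O$ and equal to one on $Z$. Using (\ref{hardy}) for $\theta$, then (\ref{collar}), and then (\ref{hardy}) for $g$, we get for $\tau\ge1$
$$ \tau^2\int_Z\varphi^2\le\int_{O\setminus Z}\varphi^2|\nabla\theta|^2\le C\int\varphi^2\big(g^2+|\nabla g|^2\big)\le2C\int\varphi^2|\nabla g|^2\,. $$
For large $\tau$ the first term in (\ref{basicineq}) therefore dominates any fixed multiple of $\int\varphi^2(g^2+\chi_Z)$, where $\chi_Z$ is the indicator of $Z$. This proves the inequality with $\mu$ a small multiple of
$$ (g^2+\chi_Z)\,\D x'+\pr_*\big(\sigma\!\upharpoonright_{\,\Gamma\setminus\Gamma_g}\big)\,. $$

\emph{3rd step:} Over an open set of zero $\mu$ measure we have $g=0$, while $Z$ and $\Gamma\setminus\Gamma_g$ are null sets. Hence $\nu$ vanishes there, which proves the claim about the support. Finally, suppose that the graph of a continuous $f$ over a closed ball lies in $\Gamma\setminus\Sigma$, so that $|f|\ge c$. At each point of the ball either $g=f$, or $(x',f(x'))\in\Gamma\setminus\Gamma_g$. Since the projection does not increase $\sigma$, we get $\mu\ge c\,\D x'$ on the ball.
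\end{proof}


\section{Resonances of a leaky wire}

\subsection{Counting zeros}

We shall count the zeros of $F_m$ by the classical device of rescaled subharmonic limits. It rests on the following compactness theorem \cite[Thm.~4.1.9]{Ho}. Let $v_j$ be subharmonic functions on a domain which are locally uniformly bounded from above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $v$, and $\limsup v_j\le v$ holds along it at every point. The version we need is derived in Appendix~B.

\begin{lemma} \label{count}
Let $p\in\{1,2\}$, and let $F$ be holomorphic in $\{k\in\C_+:|k|>r_1\}$ with $\ln|F(k)|\le C|k|^p$. Suppose that in the part of this set where $\im k<1$, the function $F$ has a holomorphic logarithm which is $o(|k|^{p-1})$. Let $\mathsf{n}$ be the counting measure of the zeros with $|k|>r_0$, where $r_0>r_1$, and put $u_r(k):=r^{-p}\ln|F(rk)|$.

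Then every sequence $r\to\infty$ has a subsequence for which there is a subharmonic function $u$ on $\C$, vanishing in the open lower halfplane, such that
\begin{itemize}
\item $u_r\to u$ in $L^1_{\rm loc}(\C_+)$, and $\limsup u_r(k)\le u(k)$ for each $k\in\C_+$;
\item the measures $r^{-p}\,\mathsf{n}(r\,\cdot)$ converge vaguely on $\C$ to $\frac1{2\pi}\Delta u$.
\end{itemize}
\end{lemma}

\subsection{The Weyl law}

Let $d=2$. Denote by $b_-$ and $b_+$ the smallest and the largest point of the shadow, and put $L:=b_+-b_-$. If the shadow is empty there are no resonances and we put $L:=0$. We first show that the reflection amplitudes detect the ends of $\mathcal{S}$, while the transmission amplitude does not grow.

\begin{lemma} \label{ends}
Let $\mathcal{S}\ne\emptyset$ and $\varepsilon>0$. For all large $\tau$ we have
$$ T_{++}(i\tau)\ge\e^{2\tau(b_+-\varepsilon)}\,,\qquad T_{--}(i\tau)\ge\e^{-2\tau(b_-+\varepsilon)}\,,\qquad |T_{+-}(i\tau)|\le C\,. $$
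\end{lemma}
\begin{proof}
We have $T_{+-}=\langle\psi,(\e^{-\tau x_1}M\e^{\tau x_1})^{-1}\psi\rangle$, which is bounded by Lemma~\ref{high}(iii) and block inversion as in (\ref{schur}). By reflection symmetry of the assumptions it remains to treat $T_{++}$, which corresponds to $\varphi=\e^{\tau x_1}$. Suppose first that $\nu\ne0$ and put $b_\nu:=\max\pr(\supp\nu)$. We claim that
\begin{equation} \label{rightend}
\liminf_{\tau\to\infty}\,\frac1{2\tau}\ln\mathfrak{t}[\varphi]\ge b_\nu\,.
\end{equation}
If $\Gamma_0$ is of type (i) or (ii), this follows from Proposition~\ref{positive}.

Let $\Gamma_0\ne\Sigma$ be of type (iii), and let $(b,0)$ be the point from which on it runs along $\Sigma$ to $+\infty$. Then $(b,0)\in\supp\nu$, so $b_\nu\ge b$, and $\Sigma\setminus\Gamma$ lies to the left of this point. Lemma~\ref{var} with $v=0$ gives
\begin{equation} \label{born}
\mathfrak{t}[\varphi]\ge c\int_{\Gamma\setminus\Sigma}\e^{2\tau x_1}\,\D\sigma-\frac{\alpha}{2\tau}\,\e^{2\tau b}\,.
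\end{equation}
If $b_\nu>b$, this implies (\ref{rightend}). If $b_\nu=b$, the arc arriving at $(b,0)$ cannot come from the right, and two possibilities remain.

Suppose that its tangent at $(b,0)$ is vertical. For each $\varepsilon'>0$ a terminal piece of the arc satisfies $x_1\ge b-\varepsilon't$, where $t$ is the arc length measured from $(b,0)$. The integral in (\ref{born}) is then at least $\e^{2\tau b}/(4\varepsilon'\tau)$ for large $\tau$. Taking $\varepsilon'$ small we get (\ref{rightend}).

Otherwise a terminal piece of the arc is the graph of a $C^1$ function $g$ over $[b-\delta,b]$. We continue $g$ linearly to the value zero at $b-2\delta$, and by zero outside $[b-2\delta,b]$. For small $\delta$, Lemma~\ref{basic} applies with $Z=[b',b-\delta]$ and $b'$ sufficiently negative. Together with (\ref{hardy}) it gives
$$ \mathfrak{t}[\varphi]\ge c\int\e^{2\tau x_1}g^2\,\D x_1-C\,\e^{2\tau(b-\delta)}\,. $$
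Since $g$ does not vanish identically in any left neighborhood of $b$, we get (\ref{rightend}) again.

If $b_+=b_\nu$, the lemma now follows from (\ref{split}). If not, or if $\nu=0$, there is a point $y\in\Pi$ with $y_1=b_+$ lying strictly to the right of $\supp\nu$. As $P$ is bounded, the component of $Yu$ at $y$ equals $\e^{\tau b_+}(\e^{-a|y_2|}+o(1))$. Since $\mathfrak{t}[\varphi]\ge0$ and $0<\tilde D\le C\ln\tau$, formula (\ref{split}) gives $T_{++}\ge c\,\e^{2\tau b_+}/\ln\tau$.
\end{proof}

\begin{theorem} \label{weyl2}
Let $d=2$ and assume {\rm(a1)}, {\rm(a2)}. For all $\alpha>0$ and $\beta\in\R^n$,
$$ N_1(r)=\frac{2L}{\pi}\,r+o(r)\qquad\text{as}\quad r\to\infty\,. $$
All but $o(r)$ of these resonances lie in arbitrarily narrow sectors around the real axis, and each of them satisfies $L\,|\im k|\ge\ln|k|-C$. In particular, the set of resonances is unbounded iff $L>0$, which is the case whenever $\Gamma_0\ne\Sigma$.
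\end{theorem}
\begin{proof}
By Proposition~\ref{equiv} we have to count the large zeros in $\C_+$ of
$$ F_1=(1+\cc\,T_{+-})^2-\cc^2\,T_{++}T_{--}\,. $$
The two columns of $E$ have norms at most $C\e^{b_+\im k}$ and $C\e^{-b_-\im k}$, respectively, and $\|M^{-1}\|\le2$. Hence
\begin{equation} \label{upper2}
|F_1(k)-1|\le C(\lambda+\lambda^2)\,,\qquad \lambda:=|k|^{-1}\e^{L\,\im k}\,.
\end{equation}
There are thus no zeros where $\lambda$ is small. This is the asserted resonance-free region, and it settles the case $L=0$.

Let $L>0$. By (\ref{upper2}), Lemma~\ref{count} applies with $p=1$, and every limit function satisfies $u(k)\le2L\,\im k$ in $\C_+$. On the other hand, $\cc(i\tau)=1/(2\tau)$, so Lemma~\ref{ends} gives
$$ |F_1(i\tau)|\ge(2\tau)^{-2}\,\e^{2\tau(L-2\varepsilon)}-C $$
for any $\varepsilon>0$ and large $\tau$. Hence $u(i)\ge2L$. The subharmonic function $u-2L\,\im k$ attains its maximum inside $\C_+$, so it vanishes there identically. It follows that $u=2L(\im k)_+$, and $\frac1{2\pi}\Delta u$ is $L/\pi$ times the length measure on the real axis. This limit does not depend on the subsequence, does not charge the unit circle, and gives the unit disc the mass $2L/\pi$. This proves the asymptotics and the claim about sectors.

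Finally, $\Gamma_0$ meets every vertical line. If $L=0$, it therefore contains $\Sigma$ and differs from it at most on one vertical line, which for the sets in (a2) means $\Gamma_0=\Sigma$.
\end{proof}

\begin{remarks}
{\rm (a) The leading term depends neither on the coupling constants nor on the length of the wire. A long meander has asymptotically as many resonances as a shallow bump with the same shadow.\\
(b) For $\Gamma=\Sigma$ we recover the model of \cite{EK1}. The configurations whose resonances were computed there have $L=0$. As soon as two dots have different longitudinal positions there are infinitely many resonances.}
\end{remarks}


\section{Three dimensions: a deformed plane}

For $d=3$ the operator $X$ is no longer a finite matrix, and we have to use the positivity on a subspace whose dimension grows with $\tau$. We denote by $h_l:=(2\pi)^{-1/2}\e^{il\theta}$, $l\in\Z$, the Fourier basis of $L^2(\mathbb{S})$. In polar coordinates $x'=(\varrho,\theta)$ we have
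\begin{equation} \label{bessel}
Eh_l=(2\pi)^{1/2}(-i)^l\,\psi(x_3)\,J_l(k\varrho)\,\e^{il\theta}\,,\qquad \JJ h_l=(-1)^lh_l\,.
\end{equation}
Let $\varrho_0:=\max\{|x'|:x'\in\mathcal{S}\}$.

\subsection{The order of growth}

\begin{lemma} \label{hyp3}
For every $m\ne0$ the function $F_m$ satisfies the assumptions of Lemma~\ref{count} with $p=2$.
\end{lemma}
\begin{proof}
Replace $\e^{-ik\omega\cdot x'}$ in the definition of $E$ by its Taylor polynomial of degree $j-1$. We get an operator of rank at most $2j-1$, and the error in the kernel is at most $C\sum_{i\ge j}(\varrho_0|k|)^i/i!\le C\exp(\e\varrho_0|k|-j)$. Since $\|E\|\le C\e^{\varrho_0|k|}$ and $\|M^{-1}\|\le2$, the $j$-th singular value of $X$ is at most $C\e^{4\varrho_0|k|-j/2}$. Hence
$$ \ln|F_m(k)|\le\sum_{j\ge1}\ln\big(1+C\e^{4\varrho_0|k|-j/2}\big)\le C|k|^2\,. $$
For $0<\im k<1$ the Hilbert--Schmidt norm of $E$ is bounded, and so is the trace norm of $X$. Let $E_\nu$ be the component of $E$ in $L^2(\nu)$. The kernel of $E_\nu E_\nu^*$ is
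$$ \psi(x_3)\psi(y_3)\int_{\mathbb{S}}\e^{-i\,\re k\;\omega\cdot(x'-y')}\,\e^{\im k\;\omega\cdot(x'+y')}\,\D\omega\,, $$
which is $\mathcal{O}((|k|\rho)^{-1/2})$ by stationary phase. The Schur test, see (\ref{schurint}) below, gives $\|E_\nu\|\to0$, and then $\|X\|\to0$ by (\ref{schur}). Thus $\mathrm{tr}\,\ln(I+mX)$ is a bounded holomorphic logarithm of $F_m$ for large $k$ in the strip.
\end{proof}

\begin{theorem} \label{order3}
Let $d=3$ and assume {\rm(a1)}, {\rm(a2)}. Suppose that $\Gamma\setminus\Sigma$ contains the graph of a continuous function over a disc; this is true whenever $\Gamma_0\ne\Sigma$. Then for all $\alpha>0$, $\beta\in\R^n$ and $m\ne0$,
$$ 0<\liminf_{r\to\infty}\frac{N_m(r)}{r^2}\le\limsup_{r\to\infty}\frac{N_m(r)}{r^2}<\infty\,. $$
\end{theorem}
\begin{proof}
If $\Gamma_0\ne\Sigma$, the required graph is found near a point of $\Gamma_0$ at the maximal distance from $\Sigma$. We may suppose that the disc is closed and centered at the origin; let $\delta$ be its radius.

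Take $k=i\tau$. By (\ref{split}), Proposition~\ref{positive} and (\ref{bessel}) we have $T\ge T_0\ge0$, where $T_0$ is diagonal in the basis $\{h_l\}$ with the eigenvalues
$$ c\int_0^\delta I_l(\tau\varrho)^2\,\varrho\,\D\varrho\,. $$
For $\varrho\ge\delta/2$ and $0\le l\le\tau\delta/8$ we have $I_l(\tau\varrho)\ge(\tau\varrho/2)^l/l!\ge2^l$. For these $l$ the eigenvalues are therefore at least $c\,4^l$.

Now we argue as in \cite{Ch2}. There is a contraction $A$ with $T_0^{1/2}=AT^{1/2}$, so
$$ T_0^{1/2}\JJ T_0^{1/2}=A\,\big(T^{1/2}\JJ T^{1/2}\big)A^*\,. $$
The singular values of the left-hand side are the eigenvalues of $T_0$, because $\JJ$ commutes with $T_0$. They bound from below the moduli of the real eigenvalues $\lambda_j$ of $T^{1/2}\JJ T^{1/2}$, both sequences being arranged in decreasing order. Since $\cc$ is purely imaginary,
$$ |F_m(i\tau)|=\prod_j\big(1+m^2|\cc|^2\lambda_j^2\big)^{1/2}\ge\prod_{0\le l\le\tau\delta/8}\big(c\,4^l\big)\ge\e^{c'\tau^2} $$
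for large $\tau$.

Take any sequence $r\to\infty$ and a subsequence from Lemma~\ref{count}. The limit function satisfies $u(i/2)\ge c'/4>0$. It vanishes in the lower halfplane, so it cannot be harmonic in the unit disc. Thus $\Delta u$ has positive mass in the open unit disc, and of course finite mass in the closed one. Along the subsequence, $N_m(r)/r^2$ stays away from zero and infinity. As the sequence was arbitrary, the theorem follows.
\end{proof}

\subsection{Surfaces of revolution}

With rotational symmetry the constant can be found. For $\lambda\ge0$ and $\zeta\in\C_+$ put
$$ \Phi_\lambda(\zeta):=\re\sqrt{\lambda^2-\zeta^2}+\lambda\ln\bigg|\frac{\zeta}{\lambda+\sqrt{\lambda^2-\zeta^2}}\bigg|\,, $$
where the root has positive real part. This function is harmonic in $\zeta$ and homogeneous of degree one in $(\lambda,\zeta)$. It increases along rays, because $\varrho\,\partial_\varrho\Phi_\lambda(\varrho\zeta)=\re\sqrt{\lambda^2-\varrho^2\zeta^2}$, and it satisfies
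\begin{equation} \label{phibound}
\Phi_\lambda(\zeta)\le|\zeta|+\lambda+\lambda\ln(|\zeta|/\lambda)\le2|\zeta|\,.
\end{equation}
We use Kapteyn's inequality $|J_l(\zeta)|\le\e^{\Phi_l(\zeta)}$ for integer $l\ge0$, and Debye's asymptotics, $r^{-1}\ln I_l(r\varrho)\to\Phi_\lambda(i\varrho)$ as $r\to\infty$ and $l/r\to\lambda>0$; see \cite[10.14.8, 10.41.3]{NIST}.

\begin{theorem} \label{weyl3}
Let $d=3$ and assume {\rm(a1)}, {\rm(a2)}. Suppose that $\Pi=\emptyset$, $\nu\ne0$, and that $\Gamma$ is invariant under rotations about the $x_3$ axis. Then for all $\alpha>0$ and $m\ne0$,
$$ N_m(r)=\mathcal{A}\,\varrho_0^2\,r^2+o(r^2)\,,\qquad \mathcal{A}:=\frac4\pi\int_0^\pi\!\!\int_0^\infty\big[\Phi_\lambda(\e^{i\theta})\big]_+\,\D\lambda\,\D\theta\,. $$
\end{theorem}
\begin{proof}
The operator $T$ is symmetric and commutes with rotations. Hence $Th_l=t_l(k)h_l$ with $t_{-l}=t_l$, and $F_m=\prod_{l\in\Z}(1+(-1)^lm\cc\,t_l)$. For $l\ge0$ and any small $\varepsilon>0$, formula (\ref{bessel}) and Proposition~\ref{positive} give
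$$ |t_l(k)|\le C\e^{2\Phi_l(\varrho_0k)}\,,\qquad t_l(i\tau)\ge c_\varepsilon\,I_l\big(\tau(\varrho_0-\varepsilon)\big)^2\,. $$
Fix $\lambda>0$ and let $l=\lceil\lambda r\rceil$. The subharmonic functions $r^{-1}\ln|t_l(rk)|$ are locally bounded from above by $2\Phi_\lambda(\varrho_0k)+o(1)$, and at $k=i$ they converge to $2\Phi_\lambda(i\varrho_0)$. By compactness and the maximum principle they converge to $2\Phi_\lambda(\varrho_0k)$ in $L^1_{\rm loc}(\C_+)$. The zero set of this harmonic function has measure zero. Consequently,
$$ v_{r,l}(k):=r^{-1}\ln|1+(-1)^lm\cc\,t_l(rk)|\;\longrightarrow\;2\big[\Phi_\lambda(\varrho_0k)\big]_+ $$
locally in measure and, by compactness again, in $L^1_{\rm loc}(\C_+)$.

By (\ref{phibound}) the functions $v_{r,l}$ are locally bounded from above uniformly in $r$ and $l$, and $v_{r,l}(i)\ge0$ because $\cc\,t_l(ir)$ is imaginary. Their $L^1$ norms on any compact set are therefore uniformly bounded. Moreover, (\ref{phibound}) gives $|t_l(rk)|\le C\e^{-l}$ on such a set once $l\ge C'r$. Dominated convergence in $\lambda$ now yields
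$$ r^{-2}\ln|F_m(rk)|=\frac1r\sum_{l\in\Z}v_{r,|l|}(k)\;\longrightarrow\;4\int_0^\infty\big[\Phi_\lambda(\varrho_0k)\big]_+\,\D\lambda $$
in $L^1_{\rm loc}(\C_+)$. The limit $u$ in Lemma~\ref{count} is thus unique and homogeneous of degree two. The mass of $\frac1{2\pi}\Delta u$ in the disc of radius $t$ is $\mathcal{A}'t^2$ for some $\mathcal{A}'$. By Jensen's formula $\frac12\mathcal{A}'$ is the mean of $u$ over the unit circle, which equals $\frac12\mathcal{A}\varrho_0^2$.
\end{proof}

\begin{remarks}
{\rm (a) The constant $\mathcal{A}$ is the two-dimensional case of the expression known from radial potentials \cite{Zw2,St}. Here it is attained however flatly $\Gamma$ leaves the plane.\\
(b) We do not know whether $N_m(r)/r^2$ has a limit without the symmetry. Neither have we treated wires with non-collinear ends, the sheets reached through positive energies, or the number of resonances with $|k|\le r_0$.}
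\end{remarks}


\setcounter{section}{1}\setcounter{equation}{0}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
\section*{Appendix A: Proof of Lemma~\ref{high}}

By (a1), a ball of radius $\delta$ has $\nu$ measure at most $C\delta^{d-1}$. For $d=3$ it follows that a vertical cylinder of radius $\delta$ has measure at most $C\delta$. Hence
\begin{equation} \label{schurint}
\sup_x\int|x-y|^{-(d-1)/2}\,\D\nu(y)<\infty\,,\qquad \sup_x\int\rho^{-1/2}\,\D\nu(y)<\infty\quad(d=3)\,,
\end{equation}
and the contributions of the regions $|x-y|<\delta$ and $\rho<\delta$, respectively, tend to zero with $\delta$ uniformly in $x$. We also use the standard bounds $|J_0(t)|\le t^{-1/2}$ for $t>0$, $\,|\mathrm{K}_0(\zeta)|\le C|\zeta|^{-1/2}\e^{-\re\zeta}$ for $\re\zeta\ge0$, and $|H_0^{(1)}(\zeta)|\le C|\zeta|^{-1/2}$ for $\im\zeta\ge0$.

\emph{1st step: the kernel $W$.} The function $\mathfrak{b}(\cdot,t)$ is holomorphic for $\re q>0$, the singularity at $q=a$ being removable, and
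\begin{equation} \label{bbound}
|\mathfrak{b}(q,t)|\le\frac{C}{|q|(1+|q|)}\qquad\text{for all}\;\; t\ge0\,.
\end{equation}
This is immediate for $|q-a|\ge a/2$, and follows from the maximum principle in the remaining disc. We have $B=\frac1\pi\int_0^\infty\cos(p\rho)\,\mathfrak{b}\,\D p$ for $d=2$, and $B=\frac1{2\pi}\int_0^\infty J_0(p\rho)\,\mathfrak{b}\,p\,\D p$ for $d=3$. Thus $W$ is holomorphic on $\MM$. For $k$ in a compact set and $x,y$ in a bounded one, it is $\mathcal{O}(1)$ if $d=2$ and $\mathcal{O}(\rho^{-1/2})$ if $d=3$.

For large $k\in\C_+$ put $\lambda:=|\kappa|$ and note that $|q|^2\ge|p^2-\lambda^2|\ge\lambda|p-\lambda|$. By (\ref{bbound}),
$$ \int_0^{2\lambda}|\mathfrak{b}|\,\D p\le C\int_0^\lambda\frac{\D p}{\sqrt{\lambda p}\,(1+\sqrt{\lambda p})}=\frac{2C}{\lambda}\ln(1+\lambda)\,, $$
while $|\mathfrak{b}|\le Cp^{-2}$ for $p\ge2\lambda$. Adding the term with $G_\parallel$ we get
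\begin{equation} \label{wbound}
|W|\le C|k|^{-1}\ln|k|\quad(d=2)\,,\qquad |W|\le C(|k|\rho)^{-1/2}\ln|k|\quad(d=3)\,.
\end{equation}

\emph{2nd step: the points.} For $d=2$ the entries of $P$ and $D-\xi I$ are bounded by (\ref{wbound}), while $|\xi|\to\infty$. For $d=3$ we use that $W(x,\cdot)$ solves $(-\Delta+\kappa^2)W=0$ outside $\Sigma$. Its mean over a small ball of radius $\delta$ centered at $y^{(j)}$ equals $W(x,y^{(j)})(1+\mathcal{O}(|\kappa\delta|^2))$, where the factor is an entire function of $\kappa\delta$. This shows that $W(x,y^{(j)})$ is holomorphic on $\MM$ and locally bounded. Taking $\delta=c/|\kappa|$ and using (\ref{wbound}) we find that it is $\mathcal{O}(\ln|k|)$ uniformly in $x$. Since $G_0$ is bounded away from the origin and $|\xi|\ge c|k|$, the claims of (ii) about $P$ and $D$ follow.

\emph{3rd step: the operator $K$.} By the Schur test and (\ref{schurint}), cutting off the singularities of $G$ approximates $K$ in norm, locally uniformly on $\MM$, by holomorphic Hilbert--Schmidt families. This proves (i). The same test shows that the contribution of $W$ to $K$ tends to zero as $|k|\to\infty$ in $\C_+$, and so does that of $G_0$ if $d=2$.

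It remains to treat $G_0$ for $d=3$, where the decay comes from oscillations; cf.~\cite{Go,GS} for quantitative bounds of this type. The region $|x-y|<\delta$ contributes $\mathcal{O}(\delta)$ to the norm. The remainder $A$ has a kernel bounded by $C_\delta\e^{-\delta\re\kappa}$, and it is uniformly continuous in $\re\kappa\ge0$. We may thus fix $\re\kappa$ and let $\lambda=\im\kappa\to\pm\infty$. We have
$$ \|A\|^4\le\mathrm{tr}\,(A^*A)^2=\int\e^{i\lambda\Theta}f\,\D\nu^{\otimes4}\,, $$
where $f$ is bounded and independent of $\lambda$, and for points $\mathbf{x}_1,\dots,\mathbf{x}_4\in\R^3$
$$ \Theta:=|\mathbf{x}_1-\mathbf{x}_2|-|\mathbf{x}_2-\mathbf{x}_3|+|\mathbf{x}_3-\mathbf{x}_4|-|\mathbf{x}_4-\mathbf{x}_1|\,. $$
By the Riemann--Lebesgue lemma it suffices to show that the image of $\nu^{\otimes4}$ under $\Theta$ is absolutely continuous. Let $\mathbf{x}_1$ vary in $\Sigma$ or in one of the Lipschitz graphs from (a1). At a point with a tangent plane, the tangential gradient of $\Theta$ in $\mathbf{x}_1$ vanishes only if the unit vectors pointing to $\mathbf{x}_2$ and $\mathbf{x}_4$ have the same tangential component. For given $\mathbf{x}_1\ne\mathbf{x}_2$ this confines $\mathbf{x}_4$ to two halflines, a $\nu$-null set. By Fubini's theorem, for almost all $(\mathbf{x}_2,\mathbf{x}_3,\mathbf{x}_4)$ the Lipschitz function $\Theta$ of $\mathbf{x}_1$ has a nonzero gradient almost everywhere. The coarea formula then shows that preimages of null sets are null. This completes the proof of (ii).

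\emph{4th step: the weights.} Let $d=2$ and $k=i\tau$. The conjugation in (iii) multiplies the kernels by at most $\e^{\tau\rho}$. Since $\kappa>\tau$, we have $\e^{\tau\rho}G_0\le C(\tau|x-y|)^{-1/2}$, and $\e^{\tau\rho}G_\parallel=1/(2\tau)$. In $B=\frac1{2\pi}\int_\R\e^{ip\rho}\,\mathfrak{b}\,\D p$ we shift the contour to $\R+i\tau$, which is allowed because $\re q^2\ge a^2$ in the strip. On the new contour $q^2=p^2+a^2+2ip\tau$ with $p$ real, so
$$ \e^{\tau\rho}|B|\le C\int_\R\frac{\D p}{\max\{p^2+a^2,\,2|p|\tau\}}\le C\,\frac{\ln\tau}{\tau}\,. $$
The weighted kernels thus obey the bounds used above, and (iii) follows.\ \rule{0.5em}{0.5em}


\setcounter{section}{2}\setcounter{equation}{0}
\section*{Appendix B: Proof of Lemma~\ref{count}}

There are no zeros with $\im k<1$, so $\mathsf{n}$ is finite on bounded sets and we can choose a zero-free annulus $r_2\le|k|\le r_3$ with $r_0<r_2<r_3$. Let $\chi_1,\chi_2:\R\to[0,1]$ be smooth functions which pass from $0$ to $1$ on $[r_2,r_3]$ and $[\frac13,\frac23]$, respectively. The function
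$$ U(k):=\chi_1(|k|)\,\chi_2(\im k)\,\ln|F(k)|\,, $$
extended by zero to $\C$, satisfies $\Delta U=2\pi\mathsf{n}'+f$. Here $\mathsf{n}'$ is the counting measure of the zeros with $|k|>r_3$, which differs from $\mathsf{n}$ by a finite measure, and $f$ is smooth. Outside a compact set $f$ is supported in the strip $\frac13\le\im k\le\frac23$, where it is $o(|k|^{p-1})$ by Cauchy's estimate for the logarithm of $F$. For each $\varepsilon>0$ we can therefore bound $|f|$ by $\varepsilon(1+|k|)^{p-1}$ times the indicator of the strip, plus a bounded function of compact support.

Put $U_r(k):=r^{-p}U(rk)$ and $f_r(k):=r^{2-p}f(rk)$, and fix $R>0$. The logarithmic potential
$$ V_r(k):=\frac1{2\pi}\int_{|\zeta|<R}\ln|k-\zeta|\,f_r(\zeta)\,\D^2\zeta $$
is bounded in the disc $|k|<R$ by $C_R\,\varepsilon+C_{R,\varepsilon}\,r^{-p}\ln r$, so it tends to zero there uniformly. The functions $U_r-V_r$ are subharmonic in this disc and uniformly bounded from above. They tend to zero in its lower half, and their Laplacians are $2\pi r^{-p}\,\mathsf{n}'(r\,\cdot)$. On any compact subset of $\C_+$ we have $U_r=u_r$ for large $r$. The compactness theorem quoted in Sec.~4.1 and a diagonal argument in $R$ now give the subsequence and the function $u$. The Laplacians converge as distributions, and hence vaguely, being positive measures.\ \rule{0.5em}{0.5em}


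\end{document}
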